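\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cG}{{\cal G}}
\newcommand{\bA}{{\bf A}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\begin{document}

\title{\bf Vector Supersymmetry, Finiteness and Large Orders of 2D Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector supersymmetry of 2D Yang-Mills theory is extended to any invariant polynomial potential and is used to bound every Landau gauge supergraph. No counterterm of any kind is needed. For the ordinary $U(N)$ theory, with the coupling switched on over an area $a$, the perturbation series converges at each order in $1/N$ for $g^2Na<1/4$. The long-distance ghost propagator is computed to all orders. It shows that this constant cannot be raised beyond $\pi^2/4$, and that at finite $N$ the Gribov horizon makes the series diverge factorially.
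\end{abstract}

\section{Introduction}

In first order variables, two-dimensional Yang-Mills theory (2DYM) is the topological $BF$ model plus a potential for the scalar field. The potential is quadratic in the ordinary theory. Any invariant polynomial can take its place, which gives the generalized 2DYM \cite{Witten,DLS}.

In the Landau gauge the topological models have a vector supersymmetry \cite{BRT,DGS}, which underlies their finiteness, including that of the two-dimensional $BF$ model \cite{BM}. Boldo, Sasaki, Sorella and Vilar \cite{BSSV} carried this symmetry over to ordinary 2DYM by means of external fields. They concluded that there is no nontrivial BRST invariant counterterm. Their analysis is limited to the quadratic potential, does not exclude trivial counterterms, and leaves out the infrared. Nguyen \cite{Nguyen} later showed that the Wilson loops of ordinary 2DYM on the sphere need no counterterms in this gauge. Losev, Mnev and Youmans \cite{LMY} showed that the correlators of the undeformed $BF$ model are given by convergent integrals. These finiteness theorems hold order by order, and give no bound on the growth of the orders.

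One may then ask whether the vector supersymmetry also controls the size of the Green functions, and whether their series can be summed. We answer both questions, with the potential multiplied by a smooth function $m(x)\geq0$ of compact support and integral $a$. This is a gauge invariant infrared cutoff. The results are the following.

\begin{itemize}
\item For every compact gauge group and every invariant polynomial potential, a supergraph with $E$ lines converges absolutely and is bounded by $2^{-E}$ times the norms of its vertices, eq.(\ref{bound}). The unsubtracted vertex functional obeys the Slavnov-Taylor and vector Ward identities, eq.(\ref{quantum}).

\item In the ordinary $U(N)$ theory, the single-trace Green functions of gluons and ghosts are majorized by a Gaussian matrix model, eq.(\ref{major}). At each order in $1/N$ their series converge for $g^2Na<1/4$.

\item The long-distance limit of the ghost propagator is given to all orders by eq.(\ref{exact}). In the ordinary non-abelian theory it diverges factorially, and its Borel transform is singular at the action of the Gribov horizon \cite{Gribov}. Its planar part has radius of convergence exactly $g^2Na=\pi^2/4$.
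\end{itemize}

Several of our tools are borrowed. The superfields are those of \cite{AKSZ,CF}, and the convergence of integrals of angle forms is known from \cite{AS,K}. The idea of bounding such an integral by counting the configurations with given angles is due to Andler, Dvorsky and Sahi \cite{ADS}, who used it for the weights of the star product. The cancellation of loops in the $BF$ model was found in \cite{LMY}, and is the graphical form of the Nicolai map of \cite{BT}. Planar convergence was first proved, for massive theories, by 't Hooft \cite{tH}. To our knowledge, the bounds on the Landau gauge Green functions of 2DYM and the determination of their large orders are new.

\section{Symmetries of Generalized 2DYM}

The euclidean action, which enters with the weight $e^{-S}$, is
\begin{equation}
S=\int d^2x\,\Big(\frac12\varepsilon^{\mu\nu}F^a_{\mu\nu}\phi^a-m(x)V(\phi)\Big),\qquad
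F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]. \label{action}
\end{equation}
Colour indices refer to an orthonormal basis $T^a$ of a compact Lie algebra, and $V$ is an invariant polynomial of degree $r$ with $V(0)=0$. For $V=\frac12g^2\phi^a\phi^a$ and $m=1$, eliminating $\phi$ gives $\frac1{4g^2}\int F^a_{\mu\nu}F^{a\mu\nu}$. In this normalization $\phi$ is dimensionless and the coefficients of $V$ have dimension two. Power counting therefore allows a divergent mixing of $V$ with the invariants of lower degree.

The Landau gauge requires the ghosts $c,\bar c$ and the multiplier $b$. We add the BRST sources $\gamma^\mu,\rho,L$ and two partners $\xi_\mu,\eta$ of $m$. Their quantum numbers are listed in Table 1.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
 & $c$ & $A_\mu$ & $\rho$ & $\phi$ & $\gamma^\mu$ & $L$ & $\bar c$ & $b$ & $\eta$ & $\xi_\mu$ & $m$\\ \hline
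Dim & 0 & 1 & 2 & 0 & 1 & 2 & 0 & 0 & $-2$ & $-1$ & 0\\ \hline
$N_g$ & 1 & 0 & $-1$ & 0 & $-1$ & $-2$ & $-1$ & 0 & 2 & 1 & 0\\ \hline
\end{tabular}

\medskip Table 1
\end{center}

\noindent Let $\vartheta^\mu=dx^\mu$ anticommute with each other and with the odd fields, and let $d=\vartheta^\mu\partial_\mu$. The symbol $\int$ without a measure integrates the coefficient of $\vartheta^1\vartheta^2$. With $\beta_\mu=\varepsilon_{\mu\nu}(\gamma^\nu+\partial^\nu\bar c)$, the fields form three superfields,
\begin{equation}
\begin{aligned}
\cA&=c+\vartheta^\mu A_\mu+\vartheta^1\vartheta^2\rho,\\
\cB&=\phi+\vartheta^\mu\beta_\mu+\vartheta^1\vartheta^2L,\\
\cM&=\eta+\vartheta^\mu\xi_\mu+\vartheta^1\vartheta^2m.
\end{aligned}
\end{equation}
The complete action is
\begin{equation}
\Sigma=\Sigma_0+\int U,\qquad
\Sigma_0=\int\cB^ad\cA^a+\int d^2x\,b^a\partial^\mu A^a_\mu, \label{Sigma}
\end{equation}
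where
\begin{equation}
U=\frac12f^{abc}\cB^a\cA^b\cA^c-\cM V(\cB). \label{U}
\end{equation}
When $\gamma,\rho,L,\xi,\eta$ vanish, $\Sigma$ reduces to $S+\int d^2x\,(b^a\partial^\mu A^a_\mu-\partial^\mu\bar c^a(D_\mu c)^a)$.

The BRST transformations are $s\bar c=b$, $sb=0$ and
\begin{equation}
s\cA=d\cA+\frac12[\cA,\cA]-\cM V'(\cB),\qquad s\cB=d\cB+[\cA,\cB],\qquad s\cM=d\cM.
\end{equation}
The vector supersymmetry $\delta_\mu$ acts on each superfield as $-\partial/\partial\vartheta^\mu$. In components it reads
\begin{equation}
\begin{array}{lll}
\delta_\mu c=-A_\mu, & \delta_\mu\phi=-\beta_\mu, & \delta_\mu\eta=-\xi_\mu,\\[1mm]
\delta_\mu A_\nu=\varepsilon_{\mu\nu}\rho,\quad & \delta_\mu\gamma^\nu=-\delta^\nu_\mu L,\quad & \delta_\mu\xi_\nu=\varepsilon_{\mu\nu}m,
\end{array} \label{susy}
\end{equation}
together with $\delta_\mu b=\partial_\mu\bar c$, the other fields being invariant. From the invariance of $V$ and from $\{d,\partial/\partial\vartheta^\mu\}=\partial_\mu$ one finds, off shell,
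\begin{equation}
s^2=0,\qquad\{s,\delta_\mu\}=\partial_\mu,\qquad\{\delta_\mu,\delta_\nu\}=0.
\end{equation}
Up to normalization and duality, $m,\xi,\eta$ are the fields $1+\tau,\xi^\mu,\eta^{\mu\nu}$ of \cite{BSSV}. The further field $\Omega^{\mu\nu}$ used there is not needed.

\section{Ward Identities}

Both the classical action and the vertex functional have the form
\begin{equation}
\Gamma=\Sigma_0+\Phi[\cA,\cB,\cM]. \label{form}
\end{equation}
We therefore work out the two Ward identities for a general $\Phi$. Its superfield derivatives are defined by $\delta\Phi=\int(\delta\cA^a\Phi^a_\cA+\delta\cB^a\Phi^a_\cB)$.

The Slavnov-Taylor operator is
\begin{equation}
\begin{aligned}
{\cal S}(\Gamma)=\int d^2x\,\Big(&\frac{\delta\Gamma}{\delta A^a_\mu}\frac{\delta\Gamma}{\delta\gamma^{a\mu}}
+\frac{\delta\Gamma}{\delta\phi^a}\frac{\delta\Gamma}{\delta\rho^a}
+\frac{\delta\Gamma}{\delta c^a}\frac{\delta\Gamma}{\delta L^a}
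+b^a\frac{\delta\Gamma}{\delta\bar c^a}\\
&+sm\,\frac{\delta\Gamma}{\delta m}+s\xi_\mu\frac{\delta\Gamma}{\delta\xi_\mu}+s\eta\,\frac{\delta\Gamma}{\delta\eta}\Big).
\end{aligned}
\end{equation}
The terms in $b$ cancel, because $\bar c$ occurs only in $\beta_\mu$. Let $Q$ be the odd derivation which acts as $d$ on the three superfields. Then
\begin{equation}
{\cal S}(\Gamma)=Q\Phi+\int\Phi^a_\cA\Phi^a_\cB. \label{ST}
\end{equation}

Next let ${\cal W}_\mu$ be the functional operator which generates $\delta_\mu$. It turns $\int\cB^ad\cA^a$ into $\int\cB^a\partial_\mu\cA^a$. The only term of the latter that is quadratic in the quantum fields is $-\partial^\nu\bar c^a\partial_\mu A^a_\nu$, and it cancels against the variation of $b$. Hence
\begin{equation}
{\cal W}_\mu\Gamma=\Delta^{cl}_\mu+\delta_\mu\Phi, \label{W}
\end{equation}
with a breaking which is linear in the quantum fields and does not depend on $V$:
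\begin{equation}
\Delta^{cl}_\mu=\int d^2x\,\big(-\gamma^{a\nu}\partial_\mu A^a_\nu+L^a\partial_\mu c^a-\rho^a\partial_\mu\phi^a-\varepsilon_{\mu\nu}\rho^a\partial^\nu b^a\big).
\end{equation}

For $\Phi=\int U$, the variations $Q\Phi$ and $\delta_\mu\Phi$ are integrals of derivatives with respect to $x$ and $\vartheta$, and vanish. The Jacobi identity and the invariance of $V$ give
\begin{equation}
\frac{\partial U}{\partial\cA^a}\frac{\partial U}{\partial\cB^a}
=[\cA,\cB]^a\Big(\frac12[\cA,\cA]-\cM V'(\cB)\Big)^a=0. \label{master}
\end{equation}
Thus ${\cal S}(\Sigma)=0$ and ${\cal W}_\mu\Sigma=\Delta^{cl}_\mu$ for every potential.

\section{Absence of Counterterms}

We treat $U$ as the interaction. With $G(x)=\frac1{2\pi}\log|x|$, the propagators of $\Sigma_0$ are
\begin{equation}
\langle A^a_\mu(x)\phi^b(y)\rangle=-\delta^{ab}\varepsilon_{\mu\nu}\partial^\nu G(x-y),\qquad
\langle c^a(x)\bar c^b(y)\rangle=\delta^{ab}G(x-y).
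\end{equation}
A third one joins $A$ to $b$, which enters no vertex. The two above combine into $\langle\cA^a(x)\cB^b(y)\rangle=\delta^{ab}\omega(x,y)$, where
\begin{equation}
\omega(x,y)=-\varepsilon_{\mu\nu}\partial^\nu G(x-y)\,(\vartheta^\mu_x-\vartheta^\mu_y)=\frac1{2\pi}\,d\arg(x-y). \label{omega}
\end{equation}
The vector supersymmetry is the statement that only the difference $\vartheta_x-\vartheta_y$ appears. It is what makes the propagator the total differential of an angle.

Write $\omega_{uv}=\omega(x_u,x_v)$, and note that $\omega_{uv}=\omega_{vu}$ and $\omega_{uv}^2=0$. Multiple lines therefore vanish, and self-contractions are proportional to $f^{aab}=0$. By Wick's theorem the vertex functional is (\ref{form}) with
\begin{equation}
\Phi=\sum_{k\geq1}\frac{(-1)^{k-1}}{k!}\sum_{\cG\ {\rm 1PI}}\int\Omega_\cG,\qquad
\Omega_\cG=\prod_{uv\in\cG}(\omega_{uv}\Pi_{uv})\;U_1\cdots U_k. \label{Phi}
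\end{equation}
Here $\cG$ runs over the connected simple graphs on $k$ labelled vertices which have no bridge, and
\begin{equation}
\Pi_{uv}=\frac{\partial}{\partial\cA^a_u}\frac{\partial}{\partial\cB^a_v}+\frac{\partial}{\partial\cA^a_v}\frac{\partial}{\partial\cB^a_u}.
\end{equation}
All external fields are taken smooth and of compact support.

To estimate these integrals we give a form $\alpha=\sum_I\alpha_I\,dx^I$ on the plane the norm
\begin{equation}
\|\alpha\|=\sum_I\int dx^I\,\sup|\alpha_I|, \label{norm}
\end{equation}
the supremum being taken over the coordinates not in $I$. This is the sup norm on functions and the $L^1$ norm on 2-forms, and it is invariant under dilations. We claim that, for any graph with $E$ lines and any forms $\alpha_u$ at its vertices,
\begin{equation}
\int\Big|\prod_{u=1}^k\alpha_u(x_u)\prod_{uv\in\cG}\omega_{uv}\Big|\;\leq\;2^{-E}\prod_{u=1}^k\|\alpha_u\|. \label{bound}
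\end{equation}
The absolute value is that of the component of top degree.

It is enough to prove this when each $\alpha_u$ has a single component and the total degree is $2k$. Let $y\in{\mathbb R}^{2k-E}$ collect the coordinates whose differentials occur in the $\alpha_u$, and let $\theta_{uv}=\arg(x_u-x_v)$ modulo $\pi$. Apart from the coefficients of the $\alpha_u$, the integrand is the pull-back of $(2\pi)^{-E}d^E\theta\,dy$ by the map
\[
\Psi:(x_1,\dots,x_k)\mapsto(\theta,y).
\]
Prescribing $(\theta,y)$ imposes \emph{linear} equations on the $x_u$, since it fixes some coordinates and requires each $x_u-x_v$ to be parallel to a given line. If two distinct configurations solve these equations, so does the whole straight line through them, and the Jacobian of $\Psi$ vanishes at both. Hence $\Psi$ is one-to-one on the set where its Jacobian is nonzero. We change variables to $(\theta,y)$ and bound each coefficient by the supremum in (\ref{norm}). Each angle contributes at most $\pi/2\pi$, which proves (\ref{bound}). The same proof applies when some of the vertices are frozen at distinct points instead of being integrated.

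In (\ref{Phi}) every vertex carries a constant or a product of external superfields, and these have finite norm. So every supergraph converges absolutely, both at short and at long distances. Gluon and ghost graphs may diverge separately, but their divergences cancel in the integrand. By dominated convergence, (\ref{Phi}) is the limit of any regularization which multiplies the integrand by a uniformly bounded function tending pointwise to one. Point splitting is of this kind. So is the heat kernel cutoff, which multiplies $\omega$ by $1-e^{-|x-y|^2/4\epsilon}$. For $m=1$ the same estimate applies on every bounded region, so there is no ultraviolet divergence in that case either.

We must still check that no finite counterterm is needed to restore the Ward identities. The operator $\sum_u\partial/\partial\vartheta^\mu_u$ annihilates every $\omega_{uv}$. Therefore $\delta_\mu\Omega_\cG=-\sum_u\partial\Omega_\cG/\partial\vartheta^\mu_u$, which has no top component, and $\delta_\mu\Phi=0$ graph by graph.

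For the Slavnov-Taylor identity we follow Kontsevich's use of Stokes' theorem. Since $\omega_{uv}$ is closed, $Q\Omega_\cG=d\Omega_\cG$. The space of $k$ distinct points has a compactification with corners on which the $\omega_{uv}$ are smooth \cite{AS,K}. On each face, a subset of the points collides or escapes to infinity. We also use the vanishing lemma of \cite[Sect.~6.6]{K}: for $l\geq3$, a product of $2l-3$ forms $\omega_{uv}$ has zero integral over the configurations of $l$ points modulo translations and dilations. The faces then contribute as follows.

\begin{itemize}
\item A collision of three or more points gives zero, by the lemma.

\item Only vertices with no external field can escape to infinity. If two or more escape, the lemma applies again, with the remaining vertices seen as one point. If only one escapes, all its lines tend to the same angle form, and their product vanishes.

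\item A collision of two points $u,v$ contributes only if they are joined by a line $e$. In the sense of distributions $d\omega_{uv}=\delta_{uv}$, the delta form of the diagonal. The contribution is therefore $-B(\cG,e)$, where $B(\cG,e)=\int\delta_{uv}\Pi_{uv}\Omega_{\cG-e}$.
\end{itemize}

Fix $e$ and the graph $\cG/e$ obtained by contracting it, and sum $B(\cG,e)$ over all ways of distributing the other lines between $u$ and $v$. By the Leibniz rule the merged vertex then carries $\Pi_{uv}U_uU_v$ at coinciding points, which is zero by (\ref{master}). Now $\cG/e$ is 1PI exactly when either $\cG$ is 1PI or $e$ is a bridge joining two 1PI graphs. The sum over the first kind is thus minus the sum over the second kind, and
\begin{equation}
Q\Phi=\sum_k\frac{(-1)^{k-1}}{k!}\sum_{\substack{(\cG,e):\ e\ {\rm joins}\\ {\rm two\ 1PI\ graphs}}}B(\cG,e)=-\int\Phi^a_\cA\Phi^a_\cB.
\end{equation}
In the last step the labels are split as $k=k_1+k_2$, and $(-1)^{k-1}=-(-1)^{k_1-1}(-1)^{k_2-1}$. Comparing with (\ref{ST}) and (\ref{W}), we conclude that the unsubtracted vertex functional is finite and satisfies
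\begin{equation}
{\cal S}(\Gamma)=0,\qquad{\cal W}_\mu\Gamma=\Delta^{cl}_\mu \label{quantum}
\end{equation}
to all orders and for every potential. Neither the potential nor the fields need to be renormalized.

\section{Convergence at Large $N$}

Set $\gamma,\rho,L,\xi,\eta$ to zero, and consider a Green function $Z$ with $p$ insertions $\int J_i\cA$ and $q$ insertions $\int J_i\cB$. Each $J_i$ is a smooth form of compact support. Depending on its degree, the insertion is a smeared $A$, $c$, $\phi$ or $\partial\bar c$. All the graphs of $Z$ obey (\ref{bound}), and a $V$-vertex has norm $a$.

Orient each line from its $\cB$ end to its $\cA$ end. A cubic vertex has one outgoing line and two incoming lines, while a $V$-vertex has only outgoing lines. Oriented cycles thus consist of cubic vertices and are mutually disjoint. A cycle of length $l$, whose third legs are $\cA_1,\dots,\cA_l$, contributes a multiple of
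\begin{equation}
\tr\big(\ad\cA_1\,\omega_{12}\,\ad\cA_2\,\omega_{23}\cdots\ad\cA_l\,\omega_{l1}\big).
\end{equation}
Reversing the cycle reverses the order of the last $2l-1$ odd factors, which gives the sign $(-1)^{l-1}$. The colour trace changes by $(-1)^l$, because the matrices $\ad T^a$ are antisymmetric. The two orientations therefore cancel, as in \cite{LMY}, and only graphs without oriented cycles remain.

In such a graph each inserted $\cA$ is the root of a binary tree. The leaves are attached to $V$-vertices or to inserted $\cB$'s. In a faithful matrix representation $\frac12[\cA,\cA]=\cA\cA$. Each inserted $\cA$ then becomes a sum over ordered binary trees, each with coefficient $\pm1$ and with the ordered product of the generators at its leaves as colour factor. There are $\frac1d\binom{2d-2}{d-1}$ such trees with $d$ leaves, and each has $2d-1$ lines. The factors $2^{-E}$ of (\ref{bound}) add up to
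\begin{equation}
\sum_{d\geq1}\frac1d\binom{2d-2}{d-1}2^{1-2d}z^d=1-\sqrt{1-z}, \label{catalan}
\end{equation}
which equals one at $z=1$. So the total weight of all forests of $p$ trees is at most one, and it remains only to count the ways of attaching the leaves.

Consider first the term $Z_k$ of order $k$ in a general potential of degree $r$. It has $d\leq rk+q$ leaves, which can be attached in at most $(k+q)^d$ ways. The colour sums grow at most exponentially in $d$, and the $V$-vertices give $a^k/k!$. Hence
\begin{equation}
|Z_k|\leq C^{k+1}a^k\,(k!)^{r-1}\prod_i\|J_i\|, \label{gevrey}
\end{equation}
where $C$ depends only on the Lie algebra, on $V$ and on the number of insertions.

Now take ordinary 2DYM with group $U(N)$, so that $T^a_{ij}T^a_{kl}=-\delta_{il}\delta_{jk}$, and let $\lambda=g^2N$. Multiply each $\cB$ insertion by $g^2$, and let $Z$ be the expectation of $\frac1N\tr$ of the product of the insertions, in any order. After the tree expansion this is a single trace of $2n$ generators contracted in pairs. Of these pairs, $q$ join a leaf to an inserted $\cB$, and $n-q$ join two leaves through a $V$-vertex. A pairing of genus $h$ has the colour factor $(-\lambda)^nN^{-2h}$. Let $\epsilon_h(n)$ be the number of pairings of genus $h$ of $2n$ points on a circle. From (\ref{bound}) and (\ref{catalan}) we obtain
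\begin{equation}
Z=\sum_{n,h}Z_{n,h}\,\lambda^nN^{-2h},\qquad
|Z_{n,h}|\leq a^{n-q}\,\epsilon_h(n)\prod_i\|J_i\|. \label{major}
\end{equation}
The $\epsilon_h(n)$ are the coefficients of the moments of a Gaussian matrix. The whole series is thus majorized by a one-matrix model, whatever the shape of $m$.

These numbers obey the recursion of Harer and Zagier \cite{HZ},
\[
(n+1)\epsilon_h(n)=2(2n-1)\epsilon_h(n-1)+(n-1)(2n-1)(2n-3)\epsilon_{h-1}(n-2).
\]
For $e_h(n)=4^{-n}\epsilon_h(n)$ it implies $e_h(n)\leq e_h(n-1)+\frac14(n-1)^2e_{h-1}(n-2)$. Induction gives $e_h(n)\leq(n^3/12)^h/h!$, and so
\begin{equation}
|Z_{n,h}|\leq a^{-q}\,(4a)^n\,\frac1{h!}\Big(\frac{n^3}{12}\Big)^h\prod_i\|J_i\|.
\end{equation}
Therefore the planar series, and the series of every higher genus, converge absolutely in the common disc
\begin{equation}
|\lambda|\,a<\frac14. \label{disc}
\end{equation}

At fixed $N$ the sum $\sum_h\epsilon_h(n)N^{n-2h}$ is the average of $\frac1N\tr Y^{2n}$ over a standard Gaussian hermitian matrix $Y$. It is at most the average of $(\tr Y^2)^n$, which is $2^n\Gamma(n+N^2/2)/\Gamma(N^2/2)$. Define the Borel transform by $g^{2n}\to\zeta^n/n!$. It then converges for
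\begin{equation}
|\zeta|<\frac1{2a}. \label{borel}
\end{equation}

\section{Large Orders and the Gribov Horizon}

We now show that (\ref{disc}) and (\ref{borel}) are optimal up to numerical factors. Consider the ghost propagator
\begin{equation}
D(u,v)=\int d^2x\,d^2y\;u(x)\,v(y)\,\langle c^a(x)\bar c^a(y)\rangle,
\end{equation}
where $u$ and $v=\partial_\mu J^\mu$ are smooth and $u,J$ have compact support. Since $\int d^2x\,v\bar c=\int J\cB$, it is one of the Green functions of the previous section. We shall compute its limit, order by order, when $u$ and $v$ are replaced by $u_R(x)=R^{-2}u(x/R)$ and $v_R(x)=R^{-2}v(x/R)$, with $R\to\infty$.

Freeze the $V$-vertices at distinct points $z_1,\dots,z_k$, and represent $V(\phi(z_i))$ as $V(\partial/\partial X_i)$ acting on $\exp(X^a_i\phi^a(z_i))$ at $X_i=0$. The path from $\bar c$ to $c$ is a ghost line. The trees attached to it add up to the Landau gauge field with curvature $\sum_iX_i\delta_{z_i}$, which was studied in \cite{AI}. Its terms of degree $d$ in the $X_i$ are
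\begin{equation}
\bA_1=\sum_iX_i\,\omega^{z_i},\qquad
\bA_d=-\omega^0*f_d,\qquad f_d=\sum_{j=1}^{d-1}\bA_j\wedge\bA_{d-j}, \label{point}
\end{equation}
where $\omega^z=\frac1{2\pi}d_x\arg(x-z)$ and $*$ denotes convolution. Thus
\begin{equation}
D(u,v)=\sum_k\frac1{k!}\int\prod_{i=1}^kd^2z_i\,m(z_i)\,V(\partial_{X_i})\;
\tr\int d^2x\;u\sum_{j\geq0}H_{\bA}^j\,(G*v)\,\Big|_{X_i=0}. \label{D}
\end{equation}
Here $H_A\psi=-\partial^\mu G*[A_\mu,\psi]$, so that the last sum is the expansion of $(\partial\cdot D)^{-1}v$, and the trace is in the adjoint representation. By the frozen form of (\ref{bound}), the factor multiplying $\prod m(z_i)$ is bounded uniformly in the $z_i$ and in $R$. We may therefore take the limit at fixed $z_i$.

The first step is to show that, seen from far away, $\bA$ is a single vortex of flux $X=\sum_iX_i$. Let $\varrho(x)$ be the distance from $x$ to the nearest $z_i$. We claim that for $d\geq2$ and $0<\delta<1$,
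\begin{equation}
|\bA_d|\leq C\varrho^{-\delta}\quad(\varrho\leq1),\qquad
|\bA_d|\leq C\varrho^{-2+\delta}\quad(\varrho\geq1). \label{decay}
\end{equation}
Assume this in lower degrees. Then $f_d$ is $O(\varrho^{-1-\delta})$ near the $z_i$ and $O(\varrho^{-3+\delta})$ at infinity. For $d=2$ this follows instead from $\omega^z\wedge\omega^{z'}=\omega^z\wedge(\omega^{z'}-\omega^z)$. Convolution with $1/|x|$ gives the first estimate in (\ref{decay}).

For the second estimate we need $\int f_d=0$. For $d=2$ this follows by reflection in the line through $z$ and $z'$. For $d>2$ we use the fact that the wedge product of divergence-free fields in dual spaces $L^s$ and $L^{s'}$, $1<s<\infty$, has zero integral. Indeed, the first field is an $L^s$ limit of curls of test functions. All the $\bA_j$ are divergence-free, and for $2\leq j<d$ they lie in every such $L^s$. Cutting off $\log|x-z_i|$ splits $\bA_1$ into divergence-free parts in $L^{3/2}$ and $L^3$. Hence $\int f_d=0$, and
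\[
\bA_d(x)=-\int\big(\omega^0(x-y)-\omega^0(x)\big)f_d(y).
\]
For $|y|<|x|/2$ the bracket is $O(|y|/|x|^2)$, and elsewhere we bound its two terms separately. Both regions give $O(|x|^{-2+\delta})$, which proves (\ref{decay}).

It follows that every coefficient of $\bA-X\omega^0$ lies in $L^s$ for $1<s<2$. Dilating $u$ and $v$ is equivalent to replacing $\bA(x)$ by $R\bA(Rx)$. This leaves $X\omega^0$ unchanged and multiplies the $L^s$ norm of the difference by $R^{1-2/s}$, which tends to zero.

The second step is to pass to the limit in (\ref{D}). The function $G*v$ lies in the space ${\cal E}=\bigcap_{2<l<\infty}L^l$, because $v$ has zero integral. The Hardy-Littlewood-Sobolev and H\"older inequalities give
\begin{equation}
\|H_A\psi\|_l\leq C\,\|A\|_s\|\psi\|_{l'},\qquad\frac1s+\frac1{l'}=\frac1l+\frac12.
\end{equation}
For any given $l\in(2,\infty)$, every $s$ close enough to 2, on either side, gives $l'\in(2,\infty)$. The part of $\omega^0$ in the unit disc lies in $L^s$ for $s<2$, and the rest lies in $L^s$ for $s>2$. So $H_{X\omega^0}$ is continuous on ${\cal E}$, and the contribution of $\bA-X\omega^0$ vanishes as $R\to\infty$. We may thus replace $\bA$ by $X\omega^0$. The result depends only on $X$, and the sum over $k$ becomes $\exp(aV(\partial_X))$.

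The ghost propagator in the vortex field is elementary. In the coordinates $t=\log|x|$ and $\theta=\arg x$,
\begin{equation}
|x|^2\,\partial\cdot D=\partial_t^2+\partial_\theta^2+\frac{\ad X}{2\pi}\,\partial_\theta. \label{FP}
\end{equation}
Choose $v=|x|^{-2}\chi(t)e^{i\theta}$ and $u=\bar v$, with $\chi\neq0$ smooth and of compact support. On this harmonic $G$ acts by the kernel $-\frac12e^{-|t-t'|}$, which is the Fourier inverse of $\partial_t^2-1$. With $\hat\chi(w)=\int dt\,e^{-iwt}\chi(t)$, we obtain to all orders and for every potential
\begin{equation}
D_\infty\equiv\lim_{R\to\infty}D(u_R,v_R)
=-\,e^{aV(\partial_X)}\int dw\,|\hat\chi(w)|^2\,
\tr\Big(w^2+1-\frac{i\ad X}{2\pi}\Big)^{-1}\Big|_{X=0}. \label{exact}
\end{equation}

For ordinary 2DYM the exponential is a Gaussian average, and
\begin{equation}
D_\infty=-\sum_{n\geq0}\Big(\frac{g^2a}{4\pi^2}\Big)^nI_n\,\big\langle\tr(i\ad X)^{2n}\big\rangle_0,\qquad
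I_n=\int\frac{dw\,|\hat\chi(w)|^2}{(w^2+1)^{2n+1}}. \label{series}
\end{equation}
The average $\langle\cdot\rangle_0$ is over a standard Gaussian $X$ in the Lie algebra. The matrix $i\ad X$ is hermitian, so all the terms have the same sign. Also $I_n^{1/n}\to1$, because $\hat\chi$ is entire and nonzero.

Let the Lie algebra be non-abelian, of dimension $N_0$, and let $\kappa=\max_{|X|=1}\|\ad X\|$ be the length of its longest root. In the Gaussian average the radial integral gives $2^n\Gamma(n+N_0/2)/\Gamma(N_0/2)$, and the $n$-th root of the angular integral tends to $\kappa^2$. The series (\ref{series}) therefore diverges factorially, and its Borel transform has radius of convergence
\begin{equation}
\zeta_*=\frac{2\pi^2}{\kappa^2a}. \label{zeta}
\end{equation}
By Pringsheim's theorem the Borel transform is singular at the positive point $\zeta=\zeta_*$, so the series is not Borel summable in the ordinary sense.

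This point has a simple meaning. Minus the operator (\ref{FP}) is nonnegative exactly when $\|\ad X\|\leq2\pi$, so the Gribov horizon is reached at $\|\ad X\|=2\pi$. The least action of a field of total flux $X$ is $|X|^2/2g^2a$, and its minimum on the horizon is $\zeta_*/g^2$. For $SU(2)$ the critical field is a thin center vortex, in agreement with the position of such vortices found in \cite{GOZ}.

For $U(N)$ we have $\kappa^2=2$ and $\zeta_*=\pi^2/a$, to be compared with (\ref{borel}). The single-trace propagator of Section 5 is $-\lambda D/N^2$. Its planar limit follows from Wigner's theorem,
\begin{equation}
N^{-n-2}\big\langle\tr(i\ad X)^{2n}\big\rangle_0\;\longrightarrow\;\int d\sigma(x)\,d\sigma(y)\,(x-y)^{2n},
\end{equation}
where $\sigma$ is the semicircle law on $[-2,2]$. The $n$-th root of the right-hand side tends to 16. The planar part of $D_\infty$ thus has radius of convergence exactly
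\begin{equation}
|\lambda|\,a=\frac{\pi^2}4. \label{planar}
\end{equation}

The norms (\ref{norm}) of the test forms do not depend on $R$. Each coefficient of $D$ is therefore a bounded bilinear form in $(u,J)$, whose norm is at least a fixed multiple of the modulus of the corresponding coefficient of $D_\infty$. By the uniform boundedness principle there are test forms, in the completion for these norms, for which $D$ itself, with no limit taken, has Borel radius at most $\zeta_*$ and planar radius at most (\ref{planar}).

We conclude that the factor $k!$ in (\ref{gevrey}) cannot be removed for ordinary non-abelian 2DYM, and that the best constant in (\ref{disc}) lies between $1/4$ and $\pi^2/4$.\footnote{We have not determined this constant exactly. Our bounds grow with $a$, and we make no claim about the infrared limit $m\to1$ of the gauge dependent Green functions.} The vector supersymmetry removes every ultraviolet divergence and makes the series of each genus converge at small coupling, while at finite $N$ the Gribov horizon prevents convergence.

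\end{document}
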